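\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bGa}{\mathbf{\Gamma}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
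\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Dc}{\mathrm{D}_c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}

\title{Derived Equivalences of Semistable Abelian Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every derived equivalence between the generic fibers of two semistable, relatively minimal abelian fibrations over a complex curve extends to the total spaces and to the singular fibers. There is no restriction on the dimension, the torus ranks, or the kernel. We also show that every Fourier--Mukai partner of the generic fiber of such a fibration has a smooth, relatively minimal model, possibly an algebraic space, to which the equivalence extends. This gives an analogue in all dimensions of a theorem of Bridgeland and Maciocia.
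\end{abstract}
\maketitle

\section*{Introduction}
Let $X\to C$ be a relatively minimal fibration over a curve whose general fiber has trivial canonical bundle, and let $Z$ be a Fourier--Mukai partner of its generic fiber. The equivalence spreads out over a dense open subset of $C$ (see \cite[Corollary 6.9]{Mor21}), so whether it comes from a partner of $X$ is a question about finitely many fibers. The question has two parts:
\begin{enumerate}
\item Is $Z$ the generic fiber of a relatively minimal fibration $X'\to C$ with smooth total space?
\item Given such an $X'$, does the equivalence extend to an equivalence $\Db(X)\simeq\Db(X')$?
\end{enumerate}
When the fibers have dimension at most two, Bridgeland and Maciocia settled both parts for fine relative moduli spaces of stable sheaves \cite[Theorem 1.2]{BM02}. Their argument requires the pairs of sheaves which fail to be orthogonal to form a locus of dimension at most $\dim(X)+1$. For a singular fiber of dimension $g$ the only evident bound is $2g$, which is too large once $g\geq 3$. We answer both parts for semistable abelian fibrations of arbitrary dimension.

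Let $C$ be a smooth projective complex curve with function field $K$. We call a smooth projective variety $X$ over $C$ a \textit{Kulikov fibration} if $X_K$ is a torsor under an abelian variety, the closed fibers are reduced normal crossing divisors, and $\omega_X$ is pulled back from $C$. Every abelian variety over $K$ has such a model after a finite base change (see \cite{Kun98} and \cite[Theorem 5.1.6]{HN18}).

\begin{thmx}[Theorem \ref{t:global}(2)]\label{t:A}
Let $X$ and $X'$ be Kulikov fibrations over $C$, and let $\Phi_\EE:\Db(X_K)\to\Db(X'_K)$ be an equivalence. Then $\EE$ is the restriction of an object $\overline{\EE}\in\Db(X\times_CX')$ which induces equivalences
$$\Db(X)\simeq\Db(X')\quad\text{and}\quad\Db(X_c)\simeq\Db(X'_c)\ \text{ for every }c\in C.$$
\end{thmx}

In particular, two Kulikov fibrations are Fourier--Mukai partners over $C$ if and only if their generic fibers are partners over $K$, and every $K$-linear autoequivalence of $\Db(X_K)$ extends to $X$.

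For abelian varieties with good reduction it is known that derived equivalence specializes (see \cite[Lemma 3.11]{LZ21}). For bad reduction, the closest general result we know of is due to Hu \cite{Hu18}. He conjectures a specialization map for derived categories modulo semi-orthogonal decompositions and verifies his conjecture for derived equivalent abelian varieties. This is an equality of classes in a Grothendieck group rather than an equivalence. Extensions of kernels to singular fibers of higher dimension have been obtained for Poincar\'e bundles, notably on compactified Jacobians \cite{Ari13,MRV19} and in torus rank one \cite[Theorem 1.5]{BMP25}. Arinkin and Fedorov \cite{AF16} construct a partial transform for degenerate abelian schemes and raise the possibility of a full duality; see \cite{MSY26} for a survey.

Poincar\'e bundles account for few of the partners of an abelian variety. If $\End(A)=\Z$ and $A$ has a polarization of type $(1,\dots,1,d)$, where $d$ has $k$ prime divisors and $\dim(A)\geq2$, then $A$ has $2^k$ partners over an algebraically closed field of characteristic $0$ \cite[Section 4]{Or02}. Theorem \ref{t:A} applies to all of them. If we allow algebraic spaces, the second model exists automatically.

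\begin{thmx}[Theorem \ref{t:global}(1)]\label{t:B}
Let $X$ be a Kulikov fibration over $C$, let $Z$ be a smooth projective variety over $K$, and let $\Phi_\EE:\Db(X_K)\to\Db(Z)$ be an equivalence. Then $Z$ is the generic fiber of a morphism $X'\to C$ from a smooth proper algebraic space, with reduced normal crossing fibers and with $\omega_{X'}$ pulled back from $C$, such that $\EE$ extends to the kernel of an equivalence $\Db(X)\simeq\Db(X')$.
\end{thmx}

Both theorems come from a local statement. Orlov \cite{Or02} showed that every isometric isomorphism $A\times\hat A\to A'\times\hat A'$ of complex abelian varieties is induced by a derived equivalence. We prove the same for degenerating families.

\begin{thmx}[Theorem \ref{t:local}]\label{t:C}
Let $A$ and $A'$ be polarizable families of abelian varieties over a punctured disc with unipotent monodromy, and let $X$ and $X'$ be any Mumford models of them. Then every isometric isomorphism $A\times\hat A\to A'\times\hat A'$ is induced by a Fourier--Mukai equivalence from $X$ to $X'$ over a neighborhood of the origin.
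\end{thmx}

The idea is as follows. An isometric isomorphism induces a symplectic isomorphism between two lattices which depend only on the monodromy. The same lattices occur for products of Tate curves. These have so many symmetries that any symplectic isomorphism can be realized by composing line bundles, toric flops and transforms along genus one fibrations. The individual steps do not exist on a general family, but the composite kernel is equivariant for a torus. This lets us move it to $X\times X'$, and it lets us compare $\Ext$ groups on the two families one weight at a time.

Unlike \cite{BM02}, we treat neither non-semistable fibers nor bases of higher dimension. Our kernels are complexes and depend on choices, and we do not claim that $X'$ is a moduli space of stable sheaves on $X$.

\subsection*{Outline}
Section \ref{s:models} recalls Mumford models and shows that any two models of one family are derived equivalent. Section \ref{s:tate} constructs equivariant equivalences for products of Tate curves. We prove Theorem \ref{t:C} in Section \ref{s:local} and deduce Theorems \ref{t:A} and \ref{t:B} in Section \ref{s:global}. Appendix \ref{s:app} collects what we need about Fourier--Mukai transforms on analytic spaces.

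\subsection*{Notation and Conventions}
We denote by $\Delta$ a disc with coordinate $t$, which we shrink without comment, and by $\Delta^*$ the punctured disc. Spaces over $\Delta$ are analytic, and their products are taken over $\Delta$. A subscript $t$ denotes the fiber, or the derived restriction to the fiber, over $t$. We write $k(x)$ for the skyscraper sheaf at $x$, and $\ee(z)=\exp(2\pi iz)$.

Groups act on functions by pullback, so that a character $z^m$ of a torus has weight $m$. We say that an operator \textit{raises weights by} $m$ if conjugating it by an element $\tau$ of the torus multiplies it by $\tau^m$. The Chern class of a line bundle on a complex torus with factor of automorphy $\ee(L_a(v)+c_a)$, where $L_a$ is linear, is identified with the alternating form $L_a(b)-L_b(a)$ on the period lattice.

\section{Mumford Models}\label{s:models}
By a \textit{degeneration} we mean a polarizable holomorphic family of abelian varieties $A\to\Delta^*$ with unipotent monodromy. We recall the construction of \cite{Mum72} in its analytic form (see \cite{Nak77} and \cite{EGS25}).

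Let $\Gamma$ be the first homology of a fiber, and write the monodromy as $1+\nu$, so that $\nu^2=0$. Let $Y=\nu(\Gamma)$, let $N\subseteq\Gamma$ be its saturation, and let $r$ be their rank. Put
$$W=\ker(\nu),\qquad M=N^\vee,\qquad T=N_\CC/N.$$
By \cite{Sch73}, the relative Lie algebra of $A$ extends to a vector bundle $V$ on $\Delta$, with a surjection $\Gamma\otimes\OO_\Delta\to V$, $a\mapsto\bar a$, such that:
\begin{enumerate}
\item the period of $a\in\Gamma$ is $\bar a+\frac{\log t}{2\pi i}\,\overline{\nu a}$,
\item $N\otimes\OO_\Delta$ embeds as a subbundle of $V$, and $W/N$ is a lattice in every fiber of the quotient, including the fiber at $t=0$.
\end{enumerate}
Let $G=V/N$. This is a family of groups over $\Delta$ containing $T$.

Let $\Sigma$ be a $Y$-periodic decomposition of $N_\R$ into lattice polytopes. The cones over $\Sigma\times\{1\}$ define a toric variety, locally of finite type, with a function $t$. Let $\overline P_\Sigma$ be the preimage of $\Delta$, and let $D_n$ be the divisor attached to a vertex $n$. The group $T\times Y$ acts on $\overline P_\Sigma$. Over $\Delta^*$ this space is $T\times\Delta^*$, and $y\in Y$ acts as multiplication by $t^y$. The quotient
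\begin{equation}\label{e:model}
\overline X_\Sigma=(\overline P_\Sigma\times G)/(T\times\Gamma/N),\qquad(\tau,a)\cdot(p,g)=(\nu(a)\tau p,\ \tau^{-1}g+\bar a),
\end{equation}
is proper and flat over $\Delta$ and restricts to $A$ over $\Delta^*$.

A \textit{height function} is a function $\varphi:N\to\R$ which is the sum of a positive definite quadratic form, a linear form and a $Y$-periodic function. Its lower convex hull $\bar\varphi$ is piecewise affine, and we let $\Sigma_\varphi$ be the decomposition into domains of linearity.

\begin{defn}
A \textit{regular triangulation} is a triangulation $\Sigma$ with vertex set $N$ which equals $\Sigma_\varphi$ for some height function $\varphi$. In this case we let $P_\Sigma$ be the toric orbifold with coarse space $\overline P_\Sigma$, and we define $X_\Sigma$ by using $P_\Sigma$ in \eqref{e:model}. We call $X_\Sigma$ a \textit{Mumford model} of $A$.
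\end{defn}

A Mumford model is a smooth orbifold. Its canonical bundle is trivial, since all rays of the fan are generated at height one. The quadratic part of $\varphi$ need not come from a polarization of $A$, so $X_\Sigma$ need not be projective.

\begin{ex}\label{e:standard}
A \textit{Smith basis} consists of bases $e_i$ of $Y$ and $\epsilon_i$ of $M$ such that $\langle\epsilon_i,e_j\rangle=d_i\delta_{ij}$ and $0<d_1\mid\dots\mid d_r$. The hyperplanes $\epsilon_i\in\Z$ and $\epsilon_i-\epsilon_j\in\Z$ cut $N_\R$ into unimodular simplices. This triangulation is regular, with height function $\sum\epsilon_i^2+\sum_{i<j}(\epsilon_i-\epsilon_j)^2$. We call it, and the corresponding model, \textit{standard}. A standard model is a manifold whose central fiber is a reduced normal crossing divisor.
\end{ex}

The following is presumably well known.

\begin{prop}\label{p:kulikov}
Let $X\to C$ be a Kulikov fibration, let $\Delta\subset C$ be a small disc, and choose a section over $\Delta$. Then $A=X_{\Delta^*}$, with this zero section, is a degeneration, and $X_\Delta$ is a Mumford model of $A$.
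\end{prop}
\begin{proof}
The monodromy is unipotent because the central fiber is reduced with normal crossings. Let $X^{\rm st}$ be a standard model of $A$. We use the description of ample line bundles by degeneration data (see \cite[Chapters II, III and VI.1]{FC90} and \cite[Theorem 3.5]{Kun98}). A line bundle on $X^{\rm st}$ which is ample on the smooth fibers is given by a divisor $\sum\varphi(n)D_n$, for an integer-valued height function $\varphi$, together with an ample line bundle on the abelian part $V/(N_\CC+W)$ and a $Y$-linearization. A multiple of the same data defines a relatively ample line bundle on $\overline X_{\Sigma_\varphi}$.

In particular some $\overline X_\Sigma$ is projective over $\Delta$. Both it and $X_\Delta$ are then algebraic over the field of meromorphic germs at $0$. Their identification over $\Delta^*$ is meromorphic, because the scheme of homomorphisms between two abelian varieties is \'etale. So $X_\Delta$ and $X^{\rm st}$ are bimeromorphic. Both have trivial canonical bundle, so they are isomorphic in codimension one.

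A relatively ample line bundle on $X_\Delta$ therefore gives a line bundle on $X^{\rm st}$ with the same algebra of sections. Let $\varphi$ be its height function. We have $\bar\varphi\leq\varphi$, with equality at the vertices of $\Sigma_\varphi$. Hence, after passing to a multiple, the ample bundle on $\overline X_{\Sigma_\varphi}$ also has this algebra of sections. Thus $X_\Delta\simeq\overline X_{\Sigma_\varphi}$. Since $X_\Delta$ is smooth, $\Sigma_\varphi$ is a unimodular triangulation, and so its vertex set is $N$.
\end{proof}

Given two Mumford models of $A$, take the normalization of the closure of the diagonal of $A$ in their product, and push forward its structure sheaf. We call the result the \textit{flop kernel} between them.

\begin{prop}\label{p:flops}
Any two Mumford models of $A$ are joined by a finite chain of Mumford models in which each flop kernel between neighbors is an equivalence.
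\end{prop}

We will vary the height function, as in Voronoi's reduction theory. Periodicity prevents us from varying its values independently, so we need a lemma.

\begin{lem}\label{l:relations}
Let $S\subset N$ be a finite set with no three collinear points whose space of affine relations has dimension at most $2$. If $(c_s)$ is a nonzero affine relation, then $\sum c_sq(s)\neq0$ for some quadratic form $q$.
\end{lem}
\begin{proof}
Suppose not. We may replace $S$ by the support of $c$, which has $k\geq3$ elements. The affine functions form a subspace of $\R^S$ of dimension $d\geq k-2$. This subspace is isotropic for the nondegenerate form $\sum c_sx_s^2$, so $d\leq k/2$. Hence $k\leq4$ and $d\leq2$. This means that $S$ lies on a line, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:flops}]
The height functions for which every point of $N$ is a vertex form an open convex subset $\Omega$ of a finite-dimensional real vector space. For $\varphi$ close to $\varphi_0\in\Omega$, the decomposition $\Sigma_\varphi$ is obtained by subdividing each cell of $\Sigma_{\varphi_0}$ according to the values of $\varphi$ at its vertices. There are finitely many cells modulo $Y$, and no three vertices of a cell are collinear.

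Each affine relation among the vertices of a cell of $\Sigma_\varphi$ vanishes on $\varphi$. So Lemma \ref{l:relations} shows that the $\varphi\in\Omega$ with a non-simplicial cell lie, locally, in finitely many hyperplanes. It also shows that those with a cell having two independent relations lie in countably many subspaces of codimension two. Join general height functions for the two given triangulations by a segment. The segment avoids these subspaces and meets the walls transversally in finitely many points.

At such a point $\varphi_0$, the vertices of each non-simplicial cell satisfy exactly one relation, which has at least two coefficients of each sign. The neighboring triangulations $\Sigma_\pm$ induce the two triangulations of this cell. Thus, locally on $\overline X_{\Sigma_{\varphi_0}}$, the maps
$$\overline X_{\Sigma_+}\longrightarrow\overline X_{\Sigma_{\varphi_0}}\longleftarrow\overline X_{\Sigma_-}$$
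are isomorphisms or form a crepant toric flip. By \cite[Theorem 4.2(3)]{Kaw05}, for such a flip of toric varieties, pulling back and pushing forward along the normalized fiber product of the associated orbifolds is an equivalence. The functor and its adjoint commute with restriction to open subsets of $\overline X_{\Sigma_{\varphi_0}}$. Locally on this space, the analytic derived categories are generated by algebraic complexes. So the unit and counit are isomorphisms in our situation too.
\end{proof}

\section{Products of Tate Curves}\label{s:tate}
Let $N$ be a lattice, let $Y\subseteq N$ be a sublattice of finite index, and define $M$ and $T$ as before. The degeneration $(T\times\Delta^*)/t^Y$ is the product of the Tate curves $\CC^*/t^{d_i\Z}$. Its Mumford models are the quotients $E_\Sigma=P_\Sigma/Y$. We equip $\Lambda=Y\oplus M$ with the alternating form
$$\omega((y_1,m_1),(y_2,m_2))=\langle m_2,y_1\rangle-\langle m_1,y_2\rangle.$$

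Let $(N',Y')$ be a second pair, and let $\gamma:\Lambda\to\Lambda'$ be a symplectic isomorphism. The torus $T_\gamma=\Hom(\Lambda',\CC^*)$ maps to $T\times T'$ by restriction to $\gamma(M)$ and $M'$, and so it acts on $P_\Sigma\times P'_{\Sigma'}$.

\begin{defn}
A kernel on $E_\Sigma\times E'_{\Sigma'}$ has \textit{type} $\gamma$ if its pullback to $P_\Sigma\times P'_{\Sigma'}$ has a $T_\gamma$-equivariant structure for which the deck transformation $(y,y')$ raises weights by $y'-\gamma(y)$.
\end{defn}

More precisely, we ask that the pullback be equivariant for the Heisenberg group generated by $T_\gamma$ and $Y\times Y'$ with this commutation rule (see Section \ref{ss:equiv}).

\begin{prop}\label{p:tate}
For every symplectic isomorphism $\gamma:\Lambda\to\Lambda'$ and all regular triangulations $\Sigma$ and $\Sigma'$, there is an equivalence of type $\gamma$ from $E_\Sigma$ to $E'_{\Sigma'}$.
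\end{prop}

Two lemmas reduce this to a few explicit kernels.

\begin{lem}\label{l:compose}
The convolution of kernels of types $\gamma_1:\Lambda\to\Lambda'$ and $\gamma_2:\Lambda'\to\Lambda''$ has type $\gamma_2\gamma_1$.
\end{lem}
\begin{proof}
Identify the three lattices using $\gamma_1$ and $\gamma_2$. On $P\times P'\times P''$, the derived tensor product of the two kernels is equivariant for the torus, and $(y,y',y'')$ raises weights by $(y'-y)+(y''-y')=y''-y$. So $Y'$ commutes with the torus, and the complex descends equivariantly to $P\times E'\times P''$. Its pushforward along the proper projection to $P\times P''$ is the pullback of the convolution.
\end{proof}

The next lemma is a version of the classical description of generators for paramodular groups.

\begin{lem}\label{l:generators}
Fix a Smith basis for $(N,Y)$. Every symplectic isomorphism $\Lambda\to\Lambda'$ is a composite of maps of the following kinds:
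\begin{enumerate}
\item maps induced by isomorphisms of pairs $(N,Y)\to(N,Y)$ or $(N,Y)\to(N',Y')$,
\item shears $(y,m)\mapsto(y,m-\psi y)$, where $\psi:Y\to M$ is such that $\langle\psi y_1,y_2\rangle$ is symmetric,
\item rotations $e_i\mapsto-\epsilon_i$, $\epsilon_i\mapsto e_i$, which fix the other basis vectors.
\end{enumerate}
\end{lem}
\begin{proof}
The $d_i$ are the elementary divisors of $\omega$, so the two pairs are isomorphic, and we may assume that $\gamma$ is an automorphism of $\Lambda$. Shears and rotations generate $\mathrm{SL}_2(\Z)$ in each plane $\Z e_i\oplus\Z\epsilon_i$. After composing with them, we may assume that $v=\gamma(\epsilon_1)$ lies in $M$.

The $Y$-component $y$ of $\gamma(e_1)$ then satisfies $\langle v,y\rangle=d_1$. Since $d_1$ divides all values of the pairing on $M\times Y$, the pair $(y,v)$ splits off orthogonally and can be completed to a Smith basis. Using (1), we arrange that $\gamma(\epsilon_1)=\epsilon_1$ and $\gamma(e_1)=e_1+m$ with $m\in M$. Now compose with the shear given by
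$$\psi(e_1)=m,\qquad\psi(e_j)=d_1^{-1}\langle m,e_j\rangle\,\epsilon_1\quad(j>1).$$
The result fixes $e_1$ and $\epsilon_1$ and therefore preserves the span of the other basis vectors. We conclude by induction on $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tate}]
Each kernel below is a sheaf whose pullback to $P\times P'$ is the direct sum of the translates of a sheaf on one $T_\gamma$-invariant toric correspondence. It suffices to make $T_\gamma$ act on that summand and to check the rule for the deck transformations which preserve it. The structure on the whole sum is then obtained by induction from this subgroup.

The natural torus action on the structure sheaf shows that a flop kernel has type $\mathrm{id}$. By Proposition \ref{p:flops} and Lemma \ref{l:compose}, we may therefore change triangulations at will. It remains to realize each map in Lemma \ref{l:generators}, starting from the standard model $E=P/Y$. For (1), we take the graph of the induced isomorphism of models.

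For (2), choose $\alpha:N\to\Z$ such that $\alpha(n+y)=\alpha(n)+\langle\psi y,n\rangle+\alpha(y)$ for $n\in N$ and $y\in Y$. Such a function exists on $Y$ because $\psi$ is symmetric, and we extend it by choosing values on coset representatives. The group $Y$ acts on the $T$-equivariant line bundle $\OO_P(\sum\alpha(n)D_n)$ by
$$s(z)\longmapsto t^{\alpha(y)}z^{\psi y}s(t^yz).$$
This raises weights by $\psi y=y-\gamma(y)$. So tensoring with the resulting line bundle on $E$ is an equivalence of type $\gamma$.

For (3), let $E^\flat=P^\flat/Y^\flat$ be the standard model obtained by omitting the $i$th coordinate, and let $\pi:E\to E^\flat$ be the projection. It maps simplices onto simplices, identifying at most one pair of vertices. So $\pi$ is flat, its fibers are elliptic curves or cycles of rational curves, and $E\times_{E^\flat}E$ is normal. Let $\sigma$ be the section $z_i=1$, let $I$ be the ideal of the diagonal in $E\times_{E^\flat}E$, and put
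$$\KK=I\otimes(\OO(\sigma)\boxtimes\OO(\sigma)).$$
For $t\neq0$ this is a Poincar\'e bundle in the $i$th factor, and hence an equivalence.

Up to a line bundle, $\Phi_\KK(k(x))$ is $j_*I_x$, where $j:F\to E$ is the fiber of $\pi$ through $x$ and $I_x\subset\OO_F$ is the ideal of $x$. The ideal of the diagonal defines an autoequivalence of $\Db(F)$ by \cite{HLS09}, so $\Ext^*_F(I_{x_1},I_{x_2})=0$ for $x_1\neq x_2$ in $F$. The finitely many cohomology sheaves of $Lj^*j_*I_{x_1}$ are sums of copies of $I_{x_1}$, so the same vanishing holds on $E$. By Lemma \ref{l:criterion}, $\KK$ is an equivalence.

To find its type, put $q=t^{d_i}$ and
$$\theta(z)=\prod_{k\geq0}(1-q^kz)\prod_{k\geq1}(1-q^kz^{-1}),\qquad\vartheta=\frac{\theta(z_i/z_i')}{\theta(z_i)\theta(z_i')}.$$
The pullback of $\KK$ to $P\times_{P^\flat}P$ is reflexive of rank one, and over $\Delta^*$ it is generated by the meromorphic function $\vartheta$. So it equals $\OO(D)\vartheta$ for a toric divisor $D$, and we let $T_\gamma$ act on it by fixing $\vartheta$. From $\theta(qz)=-z^{-1}\theta(z)$ we get
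$$\vartheta(qz_i,z_i')=z_i'\,\vartheta,\qquad\vartheta(z_i,qz_i')=q^{-1}z_i\,\vartheta.$$
Thus $(e_i,0)$ raises weights by $\epsilon_i=-\gamma(e_i)$, and $(0,e_i)$ raises them by $\gamma(\epsilon_i)=e_i$. The transformations $(e_j,e_j)$ with $j\neq i$ fix $\vartheta$. Hence $\KK$ has type $\gamma$.
\end{proof}

\section{Semi-Homogeneous Kernels over a Disc}\label{s:local}
We first recall what we need about abelian varieties. An isomorphism $f:A\times\hat A\to A'\times\hat A'$ of complex abelian varieties is \textit{isometric} if the induced map $\Gamma\oplus\Gamma^\vee\to\Gamma'\oplus\Gamma'^\vee$ on first homology preserves the quadratic form $(a,\xi)\mapsto\xi(a)$. The following facts are in \cite[Sections 2--4]{Or02} and rest on the theory of semi-homogeneous bundles \cite{Muk78}.
\begin{enumerate}
\item[(O1)] The kernel $\EE$ of an equivalence $\Db(A)\to\Db(A')$ is a shift of a simple sheaf. It determines an isometric isomorphism $f_\EE$, compatibly with composition.
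\item[(O2)] If $f_\EE$ is the identity, then $\EE$ is a shift of a line bundle on the graph of a translation.
\item[(O3)] Suppose that the component $\hat A\to A'$ of an isometric isomorphism $f$ is an isogeny. Then the graph of $f$ on homology is, up to the signs of its components, the lattice
$$S=\{(a,\xi)\in(\Gamma\oplus\Gamma')\oplus(\Gamma\oplus\Gamma')^\vee:\xi=\delta(a,-)\}$$
for a class $\delta\in\mathrm{NS}(A\times A')_\Q$ determined by $f$. Every simple semi-homogeneous vector bundle $\EE$ with $c_1(\EE)/\mathrm{rk}(\EE)=\delta$ is the kernel of an equivalence, and $f_\EE=f$.
\end{enumerate}

\begin{thm}\label{t:local}
Let $X$ and $X'$ be Mumford models of degenerations $A$ and $A'$, and let $f:A\times\hat A\to A'\times\hat A'$ be an isometric isomorphism over $\Delta^*$. Then there is an equivalence $\KK$ from $X$ to $X'$ such that $f_{\KK_t}=f_t$ for every $t\neq0$.
\end{thm}

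Until the proof of the theorem, we assume that $X$ and $X'$ are standard and that $f$ is as in (O3). Boldface letters denote the objects attached to $A\times A'$, so that $\bGa=\Gamma\oplus\Gamma'$, $\bP=P\times P'$, and so on.

The form $\delta$ is invariant under monodromy, and hence $\delta(\nu a,b)+\delta(a,\nu b)=0$. It follows that $\delta(\bW,\bN)=0$, so that there is a map
$$\phi:\bY\to\bM_\Q,\qquad\langle\phi(\nu a),n\rangle=\delta(a,n).$$
The same identity shows that $\langle\phi\lambda_1,\lambda_2\rangle$ is symmetric on $\bY$. Choose $\bGa_1\subseteq\bGa$ maximal among the subgroups which contain $\bN$ and on which $\delta$ is integral. Put
$$\bY_1=\phi^{-1}(\bM),\qquad\Gamma_1'=\bGa_1\cap\Gamma',\qquad Y_1'=\bY_1\cap Y'.$$

\begin{lem}\label{l:lattices}
With this notation:
\begin{enumerate}
\item There is a symplectic isomorphism $\gamma:\Lambda\to\Lambda'$ such that $\gamma(y,m)=(y',-m')$ if and only if $\phi(y,y')=(m,m')$.
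\item $\bGa_1$ has finite index in $\bGa$ and surjects onto $\Gamma$. Moreover $\nu(\bGa_1)=\bY_1$ and $\nu(\Gamma_1')=Y_1'$, and the first component of $\phi$ restricts to an isomorphism $Y_1'\to M$.
\item $\delta$ induces a perfect pairing between $(W/N)_\Q$ and $(W'/N')_\Q$.
\end{enumerate}
\end{lem}
\begin{proof}
For a lattice $H$ with a monodromy action, let $\gr H$ be its quotient by the invariants. Then $\gr\Gamma=Y$ and $\gr\Gamma^\vee=M$. Since $S$ projects isomorphically onto $\Gamma\oplus\Gamma^\vee$ and $\Gamma'\oplus\Gamma'^\vee$, the lattice $\gr S$ projects isomorphically onto $\Lambda$ and $\Lambda'$. So it is a saturated sublattice of $\bY\oplus\bM$ with the same rank as $\bY$. It lies in the graph of $\phi$, so it equals $\{(\lambda,\phi\lambda):\lambda\in\bY_1\}$. This defines the isomorphism $\gamma$, and the symmetry of $\phi$ says exactly that $\gamma$ is symplectic.

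By maximality, $\bGa_1$ contains every $a$ with $\delta(a,\bGa)\subseteq\Z$, that is, the image of $S$ in $\bGa$. So $\bGa_1$ has finite index, surjects onto $\Gamma$, and satisfies $\nu(\bGa_1)\supseteq\bY_1$. The opposite inclusion holds because $\delta(\bGa_1,\bN)\subseteq\Z$. Under the isomorphism $\bY_1\simeq\gr S\simeq Y\oplus M$, the subgroup $Y_1'$ corresponds to $M$. Each element of $M$ lifts to an element of $S$ lying over $0\oplus\Gamma^\vee$, whose image in $\bGa$ belongs to $\Gamma_1'$. This proves (2).

If $a\in\Gamma'$ and $\delta(a,\Gamma)=0$, then a multiple of $a$ gives an element of $S$ with image zero in $\Gamma\oplus\Gamma^\vee$, so $a=0$. Thus $\delta$ pairs $\Gamma_\Q$ and $\Gamma'_\Q$ perfectly. By invariance, the annihilator of $N_\Q$ is $W'_\Q$ and that of $N'_\Q$ is $W_\Q$. This gives (3).
\end{proof}

Our kernel will be built from a toric part and a line bundle. Let $E=P/Y$ and $E'=P'/Y'$ be the standard models of Section \ref{s:tate}.

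\begin{lem}\label{l:toric part}
There is a bounded coherent complex $\FF$ on $\bP$ with actions of $\bT$ and $\bY_1$, where $\lambda\in\bY_1$ raises weights by $\phi(\lambda)$, such that:
\begin{enumerate}
\item the pushforward of $\FF$ from $\bP/\bY_1$ to $E\times E'$ is an equivalence,
\item for $t\neq0$ there is a $\bT$-equivariant isomorphism $\FF_t\simeq\OO_\bT$, under which $\lambda$ acts by $s(z)\mapsto c_\lambda z^{\phi\lambda}s(t^\lambda z)$ for some $c_\lambda\in\CC^*$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{p:tate} there is an equivalence of type $\gamma$ from $E$ to $E'$. Consider its pullback to $\bP$. The map $T_\gamma\to\bT$ is dual to
$$\bM\to\Lambda',\qquad(m,m')\mapsto\gamma(m)+m'.$$
By Lemma \ref{l:lattices}(1), $y'-\gamma(y)$ is the image of $(m,m')$ if and only if $\phi(y,y')=(m,m')$. In particular $\bM\to\Lambda'$ is injective, so $T_\gamma\to\bT$ is an isogeny. Its kernel acts trivially on $\bP$, and the complex splits into isotypic summands indexed by $\Lambda'/\bM$. The group $\bY$ permutes these transitively, because $Y'$ surjects onto $\Lambda'/\bM$. The stabilizer of the invariant summand $\FF$ is $\bY_1$. So the complex is induced from $\FF$, which proves (1).

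By (O1), we may shift so that for $t\neq0$ our equivalence restricts to a simple sheaf. Then $\FF_t$ is a $\bT$-equivariant sheaf on $\bT$, so $\FF_t=H\otimes\OO_\bT$ for a vector space $H$. The element $\lambda$ acts by the stated formula with $c_\lambda\in\mathrm{GL}(H)$. The $c_\lambda$ commute with one another because $\phi$ is symmetric. Any endomorphism of $H$ which commutes with them gives an endomorphism of our simple sheaf. So the $c_\lambda$ are scalars, and then $\dim(H)=1$.
\end{proof}

The line bundle is given by a version of the Appell--Humbert formula. Choose a splitting $s:V\to W\otimes\OO_\Delta$ of $a\mapsto\bar a$ which is the identity on $N\otimes\OO_\Delta$, and do the same for $A'$. For $a\in\bGa$ and $v\in\bV$, put
$$L(a,v)=\delta\left(a-\tfrac12s\bar a,\ sv\right).$$

\begin{lem}\label{l:line bundle}
For $a,b\in\bGa$ and $n\in\bN$ we have
$$L(a,\bar b)-L(b,\bar a)=\delta(a,b),\qquad L(n,v)=0,\qquad L(a,\bar n)=\langle\phi(\nu a),n\rangle.$$
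Moreover, there are signs $\varepsilon(a)$ such that the functions
$$J_a(v)=\varepsilon(a)\,\ee\left(L(a,v)+\tfrac12L(a,\bar a)\right)$$
lift the translation action of $\bGa_1/\bN$ on $\bG$ to the trivial line bundle $\MM$. The element $a$ raises $\bT$-weights by $\phi(\nu a)$.
\end{lem}
\begin{proof}
Since $\delta$ has type $(1,1)$, the kernel of the period map on $\bGa_\CC$ is isotropic for every $t\neq0$. Since $\delta$ is invariant under $\exp(z\nu)$, the kernel of $a\mapsto\bar a$ is isotropic as well, and by continuity this also holds at $t=0$. Expanding $\delta(a-s\bar a,b-s\bar b)=0$ gives the first identity. The other two follow from $\delta(\bW,\bN)=0$.

Extend a basis of $\bN$ to a basis of $\bGa_1$. Let $\varepsilon$ be the function which is $1$ on this basis and satisfies $\varepsilon(a+b)=(-1)^{\delta(a,b)}\varepsilon(a)\varepsilon(b)$. The first identity gives $J_{a+b}(v)=J_a(v)J_b(v+\bar a)$. The second gives $J_n=1$. The third shows that $J_a$ is a function on $\bG$ of weight $\phi(\nu a)$.
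\end{proof}

In \eqref{e:model}, the torus acts on the two factors by inverse elements. So on the complex $\FF\boxtimes\MM$ on $\bP\times\bG$ the two shifts of weights cancel, and the actions of $\bT$ and $\bGa_1/\bN$ commute. The complex therefore descends to the source of the finite \'etale map
$$\pi:(\bP\times\bG)/(\bT\times\bGa_1/\bN)\longrightarrow X\times X'.$$
We define $\KK=\pi_*(\FF\boxtimes\MM)$.

\begin{lem}\label{l:generic}
For $t\neq0$, the complex $\KK_t$ is a simple semi-homogeneous vector bundle of slope $\delta$.
\end{lem}
\begin{proof}
The map $\pi_t$ is the isogeny corresponding to $\bGa_1\subseteq\bGa$. By Lemmas \ref{l:toric part}(2) and \ref{l:line bundle}, $\KK_t=\pi_{t*}\LL$, where $\LL$ is a line bundle whose factor of automorphy at the period of $a$ is a constant multiple of $\ee(L(a,v))$. Its Chern class takes $(a,b)$ to
$$L(a,\bar b)-L(b,\bar a)+\frac{\log t}{2\pi i}\big(\delta(a,\nu b)-\delta(b,\nu a)\big)=\delta(a,b).$$
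So $\KK_t$ is semi-homogeneous of slope $\delta$. Its endomorphism algebra is the sum over $a\in\bGa/\bGa_1$ of the groups $\Hom(a^*\LL,\LL)$. Such a group is nonzero only if $\delta(a,\bGa_1)\subseteq\Z$, and by maximality this forces $a\in\bGa_1$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{l:ext}
For $x_1,x_2\in X_0$, the groups $\Ext^i_{X'}(\Phi_\KK k(x_1),\Phi_\KK k(x_2))$ vanish when $i<0$. For fixed $x_1$, they vanish in all degrees for all but countably many $x_2$.
\end{lem}
\begin{proof}
We first record what we know from the Tate curves. For $p\in P_0$, let $\FF_p$ be the derived restriction of $\FF$ to $\{p\}\times P'_0$, pushed forward to $P'$. It carries actions of $T'$ and $Y_1'$. Since $\bY_1$ surjects onto $Y$ with kernel $Y_1'$, the equivalence of Lemma \ref{l:toric part}(1) sends $k(p)$ to the pushforward of $\FF_p$ along $P'/Y_1'\to E'$.

For $\tau\in T$, equivariance gives $\FF_{\tau p}\simeq\FF_p\otimes\eta_\tau$, where $\eta_\tau$ is the character of $Y_1'$ given by the commutator with $\tau$. By Lemma \ref{l:lattices}(2), each character of $Y_1'$ equals $\eta_\tau$ for exactly one $\tau$. For $p_1,p_2\in P_0$ and $b\in\Gamma'$, put
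$$\HH_b=R\mathcal{H}om_{P'}(\FF_{p_1},(\nu b)^*\FF_{p_2}).$$
The shifts of weights cancel, so $\HH_b$ is $T'\times Y_1'$-equivariant. It is pushed forward from the central fiber. The group $H^j(P'/Y_1',\HH_b\otimes\eta_\tau)$ is a direct summand of $\Ext^j$ between the images of $k(p_1)$ and $k(\tau p_2)$ under an equivalence. Hence
\begin{equation}\label{e:tate}
H^j(P'/Y_1',\HH_b\otimes\eta_\tau)\neq0\quad\Longrightarrow\quad j\geq0\ \text{ and }\ \tau p_2\in Yp_1.
\end{equation}

We now turn to $X$. Fix a complement $U$ to $N\otimes\OO_\Delta$ in $V$. For $l=1,2$, represent $x_l$ by $(p_l,v_l)\in P_0\times U_0$, and extend $v_l$ to a section of $U$. Let
$$X_1'=(P'\times G')/(T'\times\Gamma_1'/N').$$
Since $\bGa_1$ surjects onto $\Gamma$ with kernel $\Gamma_1'$, the object $\Phi_\KK k(x_l)$ is the pushforward of $\FF_{p_l}\boxtimes\MM|_{\{v_l\}\times G'}$ along the Galois cover $X_1'\to X'$. Therefore
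\begin{equation}\label{e:sum}
\Ext^i_{X'}(\Phi_\KK k(x_1),\Phi_\KK k(x_2))=\bigoplus_{b\in\Gamma'/\Gamma_1'}H^i(X_1',\HH_b\otimes\xi_b),
\end{equation}
where $\xi_b$ is the line bundle given by the character
$$a\longmapsto\ee\big(L(a,v_2-v_1+\bar b)\big)$$
of $\Gamma_1'/N'$. By the projection formula, only the value of this character at $t=0$ matters.

Suppose that the summand indexed by $b$ is nonzero in some degree, and let $i$ be the lowest such degree. The torus $T'$ acts on $X_1'$ and on $\HH_b\otimes\xi_b$. Consider the morphism of quotient stacks
$$\rho:[X_1'/T']\longrightarrow\mathcal A=[P'/(T'\times Y_1')].$$
It is smooth and proper. Over $t=0$ it is the fiber bundle associated with the translation action of $Y_1'$ on the compact torus
$$B=V_0'/\big(N'_\CC+(W'\cap\Gamma_1')\big).$$
Some weight space of the finite-dimensional representation $H^i(X_1',\HH_b\otimes\xi_b)$ is nonzero. So for some $m\in M'$ we have
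$$H^i\big([X_1'/T'],\ \rho^*(\HH_b\otimes\chi^m)\otimes\xi_{b,m}\big)\neq0$$
by Section \ref{ss:equiv}. Here $\chi^m$ is the line bundle on $\mathcal A$ given by $m$, and $\xi_{b,m}$ is the product of $\xi_b$ with a character of $\Gamma_1'/N'$ depending only on $m$. Up to sign, this character evaluates $m$ on the $T'$-component of $\bar a$, for a fixed splitting of $G'$.

Over $t=0$, the sheaf $R^k\rho_*\xi_{b,m}$ is the flat bundle given by the $Y_1'$-module $H^k(B,\xi_{b,m})$. This module is an iterated extension of characters. By the Leray spectral sequence, there are $k\geq0$ and a character $\eta_\tau$ occurring in $H^k(B,\xi_{b,m})$ such that
$$H^{i-k}(\mathcal A,\HH_b\otimes\chi^m\otimes\eta_\tau)\neq0.$$
But $\mathcal A$ is also the quotient of $P'/Y_1'$ by $T'$. So $H^j(P'/Y_1',\HH_b\otimes\eta_\tau)\neq0$ for some $j\leq i$. By \eqref{e:tate}, we get $i\geq0$ and $\tau p_2\in Yp_1$. This proves the first assertion.

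For the second, fix $x_1$ and one of the countably many pairs $(b,m)$. The line bundle $\xi_{b,m}$ on $B$ is topologically trivial and has nonzero cohomology, so it is trivial. Its class in $\Pic^0(B)$ depends on $v_2$ through an affine map $U_0\to H^1(B,\OO_B)$, and we claim that the linear part of this map is injective.

Let $F$ and $F'$ be the kernels of $W_\CC\to V_0$ and $W'_\CC\to V'_0$. A vector $v\in U_0$ maps to zero exactly when $a\mapsto L(a,v)$ vanishes on $F'$, that is, when $\delta(F',sv)=0$. The images of $F$ and $F'$ in $(W/N)_\CC$ and $(W'/N')_\CC$ are orthogonal and of half dimension. By Lemma \ref{l:lattices}(3), each is the annihilator of the other. So $sv\in F+N_\CC$, and hence $v\in N_\CC\cap U_0=0$. This proves the claim.

Thus there are countably many possibilities for $v_2$. Each leaves finitely many possibilities for $\tau$, and each of these leaves countably many for $p_2\in\tau^{-1}Yp_1$.
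\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Flop kernels restrict to the diagonal over $\Delta^*$. By Proposition \ref{p:flops}, we may therefore assume that $X$ and $X'$ are standard. Let $\lambda:\hat A'\to A'$ be a polarization, and consider the isometric automorphism
$$h=\begin{pmatrix}1&k\lambda\\0&1\end{pmatrix}$$
of $A'\times\hat A'$. For large $k$, both $h$ and $h^{-1}f$ satisfy the hypothesis of (O3); this follows from \cite[Lemma 2.2.7]{Pol12}, as observed in \cite[Section 3]{Lan24}. The hypothesis can be checked on homology, so one $k$ works for all $t$. By (O1), it suffices to treat these two factors separately.

So we may assume that $f$ is as in (O3), and we let $\KK$ be the kernel constructed above. By Lemma \ref{l:generic} and (O3), $\KK_t$ is an equivalence inducing $f_t$ for every $t\neq0$. By Lemmas \ref{l:ext} and \ref{l:criterion}, $\KK$ is an equivalence.
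\end{proof}

\section{Extending Derived Equivalences}\label{s:global}
We can now prove Theorems \ref{t:A} and \ref{t:B}.

\begin{thm}\label{t:global}
Let $X\to C$ be a Kulikov fibration, let $Z$ be a smooth projective variety over $K$, and let $\Phi_\EE:\Db(X_K)\to\Db(Z)$ be an equivalence.
\begin{enumerate}
\item There is a smooth proper algebraic space $X'$ over $\CC$ and a morphism $X'\to C$ with generic fiber $Z$, with reduced normal crossing fibers, and with $\omega_{X'}$ pulled back from $C$, such that $\EE$ extends to the kernel $\overline\EE\in\Db(X\times_CX')$ of an equivalence $\Db(X)\to\Db(X')$.
\item If $Z$ is the generic fiber of a given Kulikov fibration, then we may take that fibration for $X'$. In this case $\overline\EE$ induces equivalences $\Db(X_c)\simeq\Db(X'_c)$ for all $c\in C$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Theorem B]{Lan24}, $Z$ is a torsor under an abelian variety. Let $A_K$ and $A'_K$ be the abelian varieties acting on $X_K$ and $Z$. By \cite[Proposition 4.1]{Lan24}, the isometric isomorphism $f:A_K\times\hat A_K\to A'_K\times\hat A'_K$ attached to $\EE$ is defined over $K$.

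Let $\overline Z\to C$ be a smooth projective variety with generic fiber $Z$; in case (2) we take the given one. Choose a dense open subset $C^\circ\subseteq C$ over which $X$ and $\overline Z$ are torsors under abelian schemes, $f$ extends, and $\EE$ extends to a kernel $\EE^\circ$ which is an equivalence on every fiber.

Let $\Delta$ be a small disc around a point of $C\setminus C^\circ$, and let $A$ and $A'$ be the restrictions of the abelian schemes to $\Delta^*$. The fibers of $X$ are reduced, so $X_\Delta$ has a section. By Proposition \ref{p:kulikov}, it is a Mumford model of $A$. The existence of $f$ shows that $A'$ has unipotent monodromy too. Let $X''$ be a standard model of $A'$, and let $\KK$ be an equivalence from $X_\Delta$ to $X''$ which induces $f$, as in Theorem \ref{t:local}.

Over $\Delta^*$, consider the convolution $\QQ=\EE^\circ\circ\KK^{-1}$. On each fiber it induces the identity of $A'_t\times\hat A'_t$. By (O2), $\QQ$ is a shifted line bundle $\LL[k]$ on the graph of an isomorphism of torsors
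$$\iota:A'\longrightarrow\overline Z_{\Delta^*}.$$
The kernel $\EE^\circ$ is algebraic, and $\KK^{-1}$ is a shift of the derived dual of $\KK$. So both extend coherently over $\Delta$, and hence $\QQ$ extends coherently to $X''\times\overline Z_\Delta$. It follows that $\iota$ is bimeromorphic and that $\LL$ extends to a coherent sheaf on the manifold $X''$. Its double dual is a line bundle. We replace $\KK$ by its tensor product with this line bundle, shifted by $k$. Then $\KK$ is still an equivalence, and $\iota$ identifies its restriction over $\Delta^*$ with $\EE^\circ$.

For (1), glue $X''$ to $\overline Z_{C^\circ}$ along $\iota$, and do this at every point of $C\setminus C^\circ$. The result is a compact complex manifold $X'$ bimeromorphic to $\overline Z$, so it is an algebraic space by \cite[Theorem 7.3]{Art70}. Its fibers and its canonical bundle are as required. For (2), note that the image of the zero section under $\iota$ extends to a section of $\overline Z_\Delta$, because $\iota$ is bimeromorphic. By Proposition \ref{p:kulikov}, $\iota$ exhibits $\overline Z_\Delta$ as a Mumford model of $A'$. After composing $\KK$ with the flop kernels of Proposition \ref{p:flops}, we may take $X''=\overline Z_\Delta$ and $X'=\overline Z$.

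In both cases, $\EE^\circ$ and the kernels over the disjoint discs are complexes on two open subsets covering $X\times_CX'$, and they are isomorphic on the intersection. So they glue to a complex $\overline\EE$, which is algebraic by GAGA (see \cite{Hal23}). Over $C^\circ$, the complexes $\overline\EE$ and $\EE^\circ$ are shifts of algebraic families of simple sheaves with isomorphic closed fibers. So they differ by a line bundle from $C^\circ$, and $\overline\EE$ restricts to $\EE$ on the generic fiber.

For every closed point $c\in C$, the functor $\Phi_{\overline\EE}$ is an equivalence between the categories of complexes supported over $c$. It has both adjoints, and skyscraper sheaves form a spanning class, so it is fully faithful by \cite[Theorem 2.3]{Bri99}. Its image contains every skyscraper sheaf, so it is an equivalence. Finally, in case (2), a relative equivalence restricts to an equivalence on every fiber by \cite{HLS09}. The kernel has finite homological dimension over both factors, as required there, because $X$ and $X'$ are smooth.
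\end{proof}

\appendix
\section{Analytic Fourier--Mukai Transforms}\label{s:app}
The models used above need not be projective, so we explain our conventions for analytic spaces. This material is standard. Lemma \ref{l:criterion} is a variant of the Bondal--Orlov criterion, and its proof follows the arguments of \cite{Bri99} and \cite{BM02}.

\subsection{Kernels}
Let $X$ and $X'$ be Mumford models of degenerations of the same dimension. We write $\Dc(X)$ for the bounded derived category of complexes with coherent cohomology of compact support. It is the direct sum of the subcategories of objects supported on the fibers $X_t$. A \textit{kernel} is a bounded complex $\KK$ with coherent cohomology on $X\times_\Delta X'$. We call it an \textit{equivalence} if $\Phi_\KK:\Dc(X)\to\Dc(X')$ is one. Composition of functors corresponds to convolution of kernels, which preserves boundedness because the middle factor is smooth.

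For $t\neq0$, the functor $\Phi_\KK$ is an equivalence on objects supported over $t$ if and only if $\Phi_{\KK_t}$ is an equivalence. Indeed, pushforward from the fiber commutes with the functors and their adjoints, it detects isomorphisms, and its image generates.

\subsection{Equivariant Complexes}\label{ss:equiv}
An equivariant complex for a complex Lie group is an object of the derived category of the analytic quotient stack. For a torus and a lattice whose actions commute up to given scalars, we use the central extension by $\CC^*$ which they generate, and we require $\CC^*$ to act by scalar multiplication. Equivalently, we use twisted sheaves for the corresponding bilinear cocycle. Tensor products multiply cocycles. Pullbacks, tensor products and proper pushforwards commute with forgetting the equivariant structure.

Suppose that a torus $T$ acts on a space $Z$ and that $\HH$ is an equivariant bounded coherent complex with compact support. Then there is a spectral sequence
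$$H^a(BT,H^b(Z,\HH))\Longrightarrow H^{a+b}([Z/T],\HH).$$
So if $H^b(Z,\HH)=0$ for all $b<i$, then the same holds on $[Z/T]$, and $H^i([Z/T],\HH)=H^i(Z,\HH)^T$.

\subsection{A Criterion for Equivalence}
\begin{lem}\label{l:criterion}
Suppose that $X$ and $X'$ are manifolds of dimension $n$, and let $\KK$ be a kernel such that:
\begin{enumerate}
\item $\KK_t$ is an equivalence for every $t\neq0$,
\item $\Ext^i(\Phi_\KK k(x_1),\Phi_\KK k(x_2))=0$ for all $x_1,x_2\in X_0$ and $i<0$,
\item for each $x_1\in X_0$, these groups vanish in every degree for all but countably many $x_2\in X_0$.
\end{enumerate}
Then $\KK$ is an equivalence.
\end{lem}
\begin{proof}
Write $\Phi=\Phi_\KK$. The canonical bundles are trivial, so by duality with compact supports \cite{RR70} the shift $[n]$ is a Serre functor on both categories. Moreover $\Phi$ has a two-sided adjoint $\Psi$, which is given by a kernel. Let $\QQ$ be the kernel of $\Psi\Phi$. Its derived restriction over $x\in X$ is $\QQ_x=\Psi\Phi k(x)$, and
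$$\Ext^i(\QQ_{x_1},k(x_2))=\Ext^i(\Phi k(x_1),\Phi k(x_2)).$$

Let $x\in X_0$. By (3), the support of $\QQ_x$ is countable. It is compact and analytic, so it is finite. By (2) and Serre duality, a minimal free resolution of $\QQ_x$ at any point lies in degrees $-n,\dots,0$. Its cohomology has finite length, so the acyclicity lemma (see \cite[Section 4]{BM02}) shows that $\QQ_x$ is a sheaf. For $x\notin X_0$ we have $\QQ_x=k(x)$ by (1).

By \cite[Lemma 4.3]{Bri99}, $\QQ$ is therefore a sheaf, flat over the first factor. Its support is finite over $X$, and $X$ is connected, so every $\QQ_x$ has length one. In particular $\Phi k(x)\neq0$. So the counit $\QQ_x\to k(x)$ is nonzero, and hence it is an isomorphism. Skyscraper sheaves form a spanning class, so $\Phi$ is fully faithful by \cite[Theorem 2.3]{Bri99}. The category of objects supported on the connected fiber $X'_t$ is indecomposable, and the two adjoints of $\Phi$ agree. So $\Phi$ is an equivalence by \cite[Theorem 3.3]{Bri99}.
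\end{proof}

\end{document}
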